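\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{section}{part}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[theorem]{Main theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Finite domination and non-positive curvature]{Finite domination
  and non-positive curvature.\\Fibrations over nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $G$ be a CAT(0) group, and let $N$ be a normal subgroup of type
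  $FP_\infty$ over~$\bQ$. We prove that if $G/N$ is virtually nilpotent
  then it is virtually abelian. The same conclusion holds if $G/N$ is
  polycyclic and nilpotent-by-cyclic, or is an ascending HNN extension
  of a finitely generated abelian group. In particular, an
  infranilmanifold over which a closed non-positively curved manifold
  fibres must be flat. These are counterparts, for quotients, of the
  theorem of \textsc{Gromoll}--\textsc{Wolf} and
  \textsc{Lawson}--\textsc{Yau} on solvable subgroups. In the nilpotent
  case it suffices that $G$ embeds quasi-isometrically into some CAT(0)
  space, so that we also obtain an extension of a theorem of
  \textsc{Pauls}.
\end{abstract}

\maketitle

\tableofcontents

\part{Introduction}

\section{The main theorem}

Fix a commutative ring~$R$ with unit, a group~$G$ and a normal
subgroup~$N$. We say that a chain complex of $RG$-modules is {\it
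  $RN$-finitely dominated\/} if restricting scalars to~$RN$ gives it the
homotopy type of a complex with finitely many non-zero terms, all of
them finitely generated and projective.

There are two main sources of examples. If $N$ is of type~$FP$ over~$R$,
any projective resolution of the trivial $RG$-module~$R$ has this
property. If a closed manifold~$M$ fibres over an aspherical
manifold~$B$, so does the singular chain complex of the universal cover
of~$M$, with $G = \pi_1 M$ and $N$ the kernel of $\pi_1 M \to \pi_1 B$.
We ask what non-positive curvature of~$G$ implies about $G/N$ in this
situation. For subgroups, in place of quotients, there is a classical
answer. Recall that a {\it CAT(0) group\/} is a group acting properly and
cocompactly by isometries on a proper CAT(0) space.

\begin{theorem}[{\cite{GW}, \cite{LY}, \cite[II.7.8]{BH}}]
  Every virtually solvable subgroup of a CAT(0) group is virtually
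  abelian.
\end{theorem}

Thus a nilmanifold other than a torus is never the {\it fibre\/} of a
bundle whose total space is closed and non-positively curved. Can it be
the {\it base\/}? As far as we know this has been open even for the
three-dimensional \textsc{Heisenberg} manifold. The theorem on subgroups
does not apply, since $G \to G/N$ need not split, and indeed every
finitely presented group is the quotient of a CAT(0) group by a finitely
generated normal subgroup. We show that the answer is negative.

\begin{maintheorem}
  \label{thm:main}
  Let $G$ be a finitely generated group, let $N$ be a normal subgroup,
  and put $Q = G/N$. Suppose that there is a chain complex~$C$ of
  projective $RG$-modules which is $RN$-finitely dominated and not
  acyclic.
  \begin{enumerate}[{\rm (a)}]
  \item If $G$ admits a quasi-isometric embedding into a CAT(0) space,
    and $Q$ is virtually nilpotent, then $Q$ is virtually abelian.
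  \item If $G$ is finitely presented with polynomially bounded
    \textsc{Dehn} function, and $Q$ is an ascending HNN extension of a
    finitely generated abelian group, then $Q$ is virtually nilpotent.
  \item Suppose that $G$ is a CAT(0) group, and that some subgroup of
    finite index in~$Q$ is one of the following: a nilpotent group; an
    ascending HNN extension of a finitely generated abelian group; a
    group $U \rtimes \bZ$ with $U$ finitely generated nilpotent; a
    polycyclic group of \textsc{Hirsch} length at most~$4$. Then $Q$ is
    virtually abelian.
  \end{enumerate}
\end{maintheorem}

We do not decide whether (c) holds for all polycyclic groups. Our
arguments say nothing about $\bZ^3 \rtimes \bZ^2$, with $\bZ^2$ acting by
independent units of a totally real cubic field.

Both (a) and (b) rest on Lemma~\ref{lem:intersection}, which concerns the
supports of homotopic chain maps. We combine it with a convexity
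argument to prove~(a) in \S\ref{sec:heisenberg}, and with an area
estimate to prove~(b) in \S\ref{sec:final}, where (c) is deduced as
well. On the way we obtain a restriction on arbitrary quotients: if $G$
is as in~(a), then $Q$ has no undistorted \textsc{Heisenberg} subgroup
(Theorem~\ref{thm:heisenberg}).

\section{Relation with sections and with $\Sigma$-invariants}

For $N = 1$, part~(a) of the Main Theorem is the case of lattices in the
following result.

\begin{theorem}[{\textsc{Pauls} \cite{Pauls}}]
  A non-abelian simply connected nilpotent \textsc{Lie} group, with a
  left invariant \textsc{Riemann}ian metric, has no quasi-isometric
  embedding into a CAT(0) space.\qed
\end{theorem}

This implies~(a) whenever $G \to Q$ has a quasi-isometric section. Such a
section exists if the extension splits, and by a theorem of
\textsc{Mosher}~\cite{Mosher} if $N$ is a non-elementary hyperbolic
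group. Finiteness properties of~$N$ alone do not provide one, as the
projection of the \textsc{Heisenberg} group onto~$\bZ^2$ shows. Our proof
uses no section, and makes no assumption on the geometry of~$N$.

For right-angled \textsc{Artin} groups much more is true.
\textsc{Casals-Ruiz} and \textsc{Lopez de Gamiz Zearra}~\cite{CL} show
that the quotient by a finitely generated normal subgroup which meets
every direct factor is always virtually abelian, and ask which other
groups behave in this way. Example~\ref{ex:rips} below shows that CAT(0)
groups in general do not.

When $Q$ is free abelian, finite domination is detected by the
$\Sigma$-invariants of \textsc{Bieri} and \textsc{Renz}~\cite{BR}, or by
\textsc{Novikov} homology; see \textsc{Ranicki}~\cite{Ranicki} for one
variable and \textsc{H\"uttemann} and \textsc{Quinn}~\cite{HQ} for two.
For nilpotent~$Q$, \textsc{Klinge}~\cite{Klinge} gives a criterion of
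this kind for finite generation of~$N$. These are criteria for a given
map $G \to Q$, whereas the Main Theorem excludes certain groups~$Q$
altogether. From~\cite{Ranicki} and~\cite{HQ} we use algebraic mapping
tori, and the transfer of deck transformations to a finite complex, where
they satisfy the relations of~$Q$ up to explicit homotopies.

\section{Examples}

Abelian quotients of every rank occur: a product of $k$ closed fibred
hyperbolic $3$-manifolds is non-positively curved and fibres over the
$k$-torus. The following examples explain the hypotheses.

\begin{example}
  \label{ex:rips}
  By \textsc{Wise}'s version of the \textsc{Rips} construction
  \cite[II.5.45]{BH}, every finitely presented group is of the form $G/N$
  with $G$ a CAT(0) group and $N$ finitely generated. By
  \textsc{Leary}'s metric \textsc{Kan}--\textsc{Thurston}
  theorem~\cite{Leary}, the fundamental group of any closed nilmanifold is
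  of the form $G/N$ with $G$ a CAT(0) group and $N$ acyclic. So finite
  domination can be replaced neither by finite generation of~$N$, nor by
  finite generation of its integral homology.
\end{example}

\begin{example}
  Take $N = 1$. A lattice in $\mathrm{Sol}$ embeds quasi-isometrically
  into a product of two hyperbolic planes, so (a) does not extend to
  solvable groups. The \textsc{Heisenberg} group $\bZ^2 \rtimes \bZ$ has
  cubic \textsc{Dehn} function, so the conclusion of~(b) cannot be
  improved to ``virtually abelian''.
\end{example}

\section{Normal subgroups. Fibre bundles}

\begin{corollary}
  Let $G$ be a CAT(0) group, and let $N$ be a normal subgroup of type
  $FP_\infty$ over~$\bQ$, for instance of type~$F_\infty$. If $G/N$ is as
  in part~{\rm (c)} of the Main Theorem, then it is virtually abelian.
\end{corollary}

\begin{proof}
  The group $G$ acts properly on a finite-dimensional contractible
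  simplicial complex~\cite{Ontaneda}, so $N$ has finite cohomological
  dimension over~$\bQ$. Hence the trivial $\bQ N$-module has a finite
  resolution by finitely generated projective modules. Apply the Main
  Theorem to a projective resolution~$C$ of the trivial $\bQ G$-module.
\end{proof}

\begin{corollary}
  Let $M \to B$ be a smooth fibre bundle of closed connected manifolds.
  \begin{enumerate}[{\rm (1)}]
  \item If $\pi_1 M$ embeds quasi-isometrically into a CAT(0) space, and
    $B$ is an infranilmanifold, then $B$ is flat.
  \item If $\pi_1 M$ is a CAT(0) group, and $B$ is an infrasolvmanifold of
    dimension at most~$4$, then $\pi_1 B$ is virtually abelian.
  \end{enumerate}
  Both statements apply if $M$ has non-positive sectional curvature.
\end{corollary}

\begin{proof}
  Let $N$ be the kernel of $\pi_1 M \to \pi_1 B$; the image has finite
  index in~$\pi_1 B$. Since $B$ is aspherical, the cover of~$M$ with
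  fundamental group~$N$ is homotopy equivalent to a component of the
  fibre, hence to a finite complex. So the singular chain complex of the
  universal cover of~$M$ is $\bZ N$-finitely dominated. It has non-zero
  homology in degree~$0$, and the Main Theorem applies. An
  infranilmanifold with virtually abelian fundamental group is flat.
\end{proof}

Note that neither $M$ nor the fibre is required to be aspherical.

\part{Conventions. Supports of chain maps}

From now on $G$, $N$, $Q$ and~$C$ satisfy the general hypotheses of the
Main Theorem, and $p \colon G \to Q$ is the projection. Modules are left
modules, and differentials lower the degree. A finite generating set
of~$G$ and its image in~$Q$ determine left invariant word metrics $d_G$
and~$d_Q$; we write $|q|_Q = d_Q(1,q)$. Commutators are
$[a,b] = a\inv b\inv ab$.

\section{Change of groups}

We may always replace $Q$ by a subgroup of finite index, and $G$ by its
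preimage. This does not change~$N$, nor the quasi-isometry type of~$G$,
so it preserves the hypotheses on~$G$ in (a) and~(b). We may also pass to
certain quotients of~$Q$:

\begin{lemma}
  \label{lem:enlarge}
  Let $N \subseteq N' \subseteq G$ be subgroups with $N'/N$ poly-$\bZ$.
  Then $C$ is $RN'$-finitely dominated.
\end{lemma}

\begin{proof}
  By induction it suffices to treat a pair of subgroups with $N$ normal
  in~$N'$ and $N'/N$ infinite cyclic, generated by the class of~$g$. There
  is an exact sequence of complexes of $RN'$-modules
  \[0 \longrightarrow RN' \otimes_{RN} C \longrightarrow
    RN' \otimes_{RN} C \longrightarrow C \longrightarrow 0 \ ,\]
  with maps $x \otimes c \mapsto x \otimes c - xg\inv \otimes gc$ and
  $x \otimes c \mapsto xc$. It splits in each degree since $C$ consists of
  projective modules. Hence $C$ is homotopy equivalent to the mapping cone
  of a map of $RN'$-finitely dominated complexes.
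\end{proof}

\section{Maps of finite propagation. Transport classes}
\label{sec:transport}

By finite domination there are a bounded complex~$F$ of finitely generated
{\it free\/} $RN$-modules, and $RN$-linear chain maps
\[\alpha \colon C \to F \ , \qquad \beta \colon F \to C \ , \qquad
  \text{with} \quad \beta\alpha \simeq \id_C \ .\]
(Add complements, with zero differential, to a finite projective
complex.) We fix these data, and an integer $n \geq 1$ such that
\begin{equation}
  \label{eq:n}
  \text{\it $F$ is concentrated in $n$ consecutive degrees.}
\end{equation}

Put $D = RG \otimes_{RN} F$, with differential~$\partial_D$. As an
$R$-module, $D$ is free on the elements $x \otimes b$, where $x \in G$ and
$b$ runs through a fixed homogeneous basis of~$F$. An {\it entry\/} is a
pair $e = (x \otimes b,\, y \otimes b')$ of such elements. It has {\it
  degree\/} $\deg b - \deg b'$, {\it location\/} $(x,y) \in G \times G$
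and {\it type\/} $p(x\inv y) \in Q$. By~\eqref{eq:n} there are no entries
of degree $n$ or more.

For an $R$-linear map $u \colon D \to D$ let $\langle u, e \rangle \in R$
be the coefficient of $x \otimes b$ in $u(y \otimes b')$. The {\it
  support\/} $\supp u \subseteq G \times G$ is the set of locations of
entries with $\langle u,e \rangle \neq 0$. Matrix multiplication shows:
\begin{equation}
  \label{eq:supp}
  \parbox{0.8\textwidth}{\it If $(x,y) \in \supp (u_1 \cdots u_\ell)$,
    there are $x = x_0, x_1, \dots, x_\ell = y$ in~$G$ with
    $(x_{k-1},x_k) \in \supp u_k$ for all~$k$.}
\end{equation}

\begin{definition}
  For $q \in Q$ let $\cH(q)_j$ be the module of $R$-linear maps
  $u \colon D \to D$ of degree~$j$ such that $p(x\inv y) = q$ for all
  $(x,y) \in \supp u$, and such that $d_G$ is bounded on~$\supp u$. With
  the differential $\partial u = \partial_D u - (-1)^j u \partial_D$ these
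  modules form a chain complex~$\cH(q)$.
\end{definition}

No equivariance is required here. Since balls in~$G$ are finite, any
family of coefficients on the entries of degree~$j$ and type~$q$ defines
an element of~$\cH(q)_j$, provided $d_G$ is bounded on its support. The
boundedness condition is automatic for $RG$-linear maps; in particular it
holds for~$\partial_D$, whose non-zero entries have type~$1$. Composition
gives chain maps $\cH(q) \otimes_R \cH(q') \to \cH(qq')$.

\begin{lemma}
  \label{lem:transport}
  There are non-zero classes $\theta_q \in H_0 \cH(q)$, for $q \in Q$,
  such that $\theta_q \theta_{q'} = \theta_{qq'}$.
\end{lemma}

\begin{proof}
  Define an $RG$-linear automorphism $\tau_q$ of $RG \otimes_{RN} C$ by
  \[\tau_q (x \otimes c) = xg\inv \otimes gc \ , \qquad \text{where }
    p(g) = q \ .\]
  This is well defined and independent of~$g$ because $N$ is normal, and
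  $\tau_q \tau_{q'} = \tau_{qq'}$. Write $\alpha$ and~$\beta$ also for the
  induced $RG$-linear maps, and let $k$ be induced from an $RN$-linear
  homotopy between $\beta\alpha$ and~$\id_C$. Then
  $t_q = \alpha \tau_q \beta$ is a cycle in~$\cH(q)_0$, and
  $\alpha \tau_q k \tau_{q'} \beta \in \cH(qq')_1$ is a homotopy between
  $t_q t_{q'}$ and~$t_{qq'}$. Let $\theta_q$ be the class of~$t_q$.

  If $\theta_q = 0$ then $\beta t_q \alpha \simeq \tau_q$ is
  null-homotopic over~$R$. This is impossible, as $\tau_q$ is an
  automorphism of a complex with homology
  $RG \otimes_{RN} H_* C \neq 0$.
\end{proof}

For $G = N \times \bZ^2$, the maps~$t_q$ and these homotopies are the
data from which the mapping $2$-torus of~\cite{HQ} is built.

\section{Words and derivations}
\label{sec:words}

Suppose given a finite alphabet whose letters have values in~$Q$, and a
finite set of {\it rules}. A rule is a pair of non-empty words with the
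same value, and may be applied in either direction. For each letter~$a$
choose a cycle~$f_a$ representing~$\theta_a$, and for a word
$w = a_1 \cdots a_\ell$ put $f_w = f_{a_1} \cdots f_{a_\ell}$. By
Lemma~\ref{lem:transport} we can choose, for each rule $(v,v')$ with
value~$q$, an element $s_{v,v'} \in \cH(q)_1$ with
$\partial s_{v,v'} = f_{v'} - f_v$; we put $s_{v',v} = -s_{v,v'}$.

A {\it derivation\/} from~$w$ to~$w'$ is a finite sequence of steps
$w_1 v w_2 \to w_1 v' w_2$, each applying a rule $(v,v')$, which
transforms $w$ into~$w'$. Its {\it homotopy\/} is the sum over all steps
\begin{equation}
  \label{eq:homotopy}
  s = \sum f_{w_1} \, s_{v,v'} \, f_{w_2} \ ,
\end{equation}
where factors belonging to empty words are omitted. It satisfies
$\partial s = f_{w'} - f_w$. The support of~$s$ lies in the union of the
supports of the summands. For this reason the lengths of the words in a
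derivation will matter to us, but the number of steps will not.

\section{Cubes of homotopies. The intersection lemma}

Call two pairs $(x,y)$ and $(x',y')$ in $G \times G$ {\it $c$-close\/} if
\[p(x) = p(x') \ , \quad p(y) = p(y') \ , \quad d_G(x,x') \leq c \ , \quad
  d_G(y,y') \leq c \ .\]
A pair is $c$-close to a set if it is $c$-close to one of its elements. We
use the same language for entries, referring to their locations. Fix a
bound~$\rho$ for $d_G$ on $\supp \partial_D$.

Suppose that for each $i \in \{1, \dots, n\}$ we are given $q_i \in Q$,
two representatives $f_i^0$ and $f_i^1$ of~$\theta_{q_i}$, and
$s_i \in \cH(q_i)_1$ with $\partial s_i = f_i^1 - f_i^0$. Here $n$ is the
integer from~\eqref{eq:n}. Consider the $3^n$ products
\begin{equation}
  \label{eq:products}
  u_1 u_2 \cdots u_n \ , \qquad u_j \in \{f_j^0,\, f_j^1,\, s_j\} \ .
\end{equation}
Let $P$ be the union of their supports. For $\varepsilon \in \{0,1\}$ let
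$P_i^\varepsilon$ be the union of the supports of those products in which
$u_i = f_i^\varepsilon$.

\begin{definition}
  A pair $(x,y)$ is {\it ambiguous\/} if there is an index~$i$ such that
  $(x,y)$ is $n\rho$-close to both $P_i^0$ and~$P_i^1$.
\end{definition}

\begin{lemma}[Intersection lemma]
  \label{lem:intersection}
  The class $\theta_{q_1 \cdots q_n}$ has a representative whose support
  consists of ambiguous pairs. In particular, ambiguous pairs exist.
\end{lemma}

The products~\eqref{eq:products} form an $n$-dimensional cube in a
complex which vanishes in degree~$n$. The lemma is thus an algebraic
relative of the theorem of \textsc{Eilenberg} and \textsc{Otto} on
separating $n$ pairs of closed sets in a space of dimension less
than~$n$. The proof is an acyclic carrier argument.

\begin{proof}
  Put $q = q_1 \cdots q_n$; all entries in this proof have type~$q$. For
  an entry~$e$ of degree~$j$ there is a unique finite $R$-linear
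  combination $\delta e$ of entries of degree $j+1$ such that
  \[\langle \partial u, e \rangle = \langle u, \delta e \rangle \qquad
    \text{for all } u \in \cH(q)_{j+1} \ .\]
  The entries occurring in~$\delta e$ are $\rho$-close to~$e$, and
  $\delta \delta e = 0$.

  Let $I = [0,1]$. Sending the cells $0$, $1$ and~$I$ of the $i$th factor
  to $f_i^0$, $f_i^1$ and~$s_i$, and composing, defines a chain map from
  the cellular chain complex of~$I^n$ to~$\cH(q)$. Evaluating at an
  entry~$e$ of degree~$j$ gives a cellular cochain
  $\Phi(e) \in C^j(I^n;R)$. Extending $\Phi$ linearly, and writing $\delta$
  also for the cellular coboundary, we have
  $\delta \Phi(e) = \Phi(\delta e)$.

  Call an entry~$e$ of degree~$j$, where $0 \leq j < n$, {\it
    admissible\/} if it is $j\rho$-close to a pair which is not ambiguous.
  For such an entry define a subcomplex $K(e) \subseteq I^n$ as follows.
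  If $e$ is not $(n-j)\rho$-close to~$P$, put $K(e) = I^n$. Otherwise let
  $K(e)$ be the union of those facets $\{t_i = \varepsilon\}$ for which $e$
  is not $(n-j)\rho$-close to~$P_i^\varepsilon$. We record three
  properties.
  \begin{enumerate}[(i)]
  \item The cochain $\Phi(e)$ vanishes on~$K(e)$. This is immediate from
    the definitions of $P$ and~$P_i^\varepsilon$.
  \item If $e'$ occurs in~$\delta e$, then $e'$ is admissible and
    $K(e) \subseteq K(e')$. This follows from the triangle inequality.
  \item We have $H^k\big(I^n, K(e); R\big) = 0$ for $k < n$. To see this we
    may assume $K(e) \neq I^n$. As $e$ is admissible, it is not
    $(n-j)\rho$-close to both $P_i^0$ and~$P_i^1$, for any~$i$. So the
    relative cochain complex is a tensor product of $n$ complexes
    $C^*(I, K_i; R)$ with $\emptyset \neq K_i \subseteq \{0,1\}$. Each
    factor is either contractible, or a copy of~$R$ in degree~$1$.
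  \end{enumerate}

  By descending induction on~$j$ we construct, for every admissible
  entry~$e$ of degree~$j$, a relative cochain
  $\Psi(e) \in C^{j-1}\big(I^n, K(e); R\big)$ with
  \begin{equation}
    \label{eq:Psi}
    \delta \Psi(e) + \Psi(\delta e) = \Phi(e) \ .
  \end{equation}
  For $j = n-1$ we have $\delta e = 0$, and for smaller~$j$ the term
  $\Psi(\delta e)$ is already defined, by linearity and~(ii). The cochain
  $\Phi(e) - \Psi(\delta e)$ vanishes on~$K(e)$ by (i) and~(ii). It is a
  cocycle, since
  \[\delta \Psi(\delta e) = \Phi(\delta e) - \Psi(\delta\delta e)
    = \delta \Phi(e) \ .\]
  By~(iii) it is the coboundary of a relative cochain~$\Psi(e)$. For $j=0$
  this means that $\Psi(e) = 0$ and $\Phi(e) = \Psi(\delta e)$.

  Now define $h \in \cH(q)_1$ by letting $\langle h, e' \rangle$ be the
  value of~$\Psi(e')$ at the vertex $(0, \dots, 0)$ if $e'$ is an
  admissible entry of degree~$1$, and zero otherwise. If
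  $\Psi(e') \neq 0$ then $K(e') \neq I^n$, so that $e'$ is $n\rho$-close
  to~$P$. Hence $d_G$ is bounded on~$\supp h$, as required. An entry~$e$
  of degree~$0$ whose location is not ambiguous is admissible, and
  \eqref{eq:Psi} gives
  \[\langle \partial h, e \rangle = \langle h, \delta e \rangle
    = \langle f_1^0 \cdots f_n^0,\, e \rangle \ .\]
  So $f_1^0 \cdots f_n^0 - \partial h$ is a representative of~$\theta_q$
  of the desired kind. Its support is not empty because
  $\theta_q \neq 0$.
\end{proof}

\part{Nilpotent quotients are virtually abelian}

In this part $G$ is quasi-isometrically embedded in a CAT(0) space~$E$; no
action on~$E$ is assumed. For $x,y \in G$ we write $d_E(x,y)$ for the
distance of their images. There is a constant $\kappa \geq 1$ with
\begin{equation}
  \label{eq:qi}
  d_E(x,y) \leq \kappa\, d_G(x,y) + \kappa \ , \qquad
  d_Q \big( p(x), p(y) \big) \leq \kappa\, d_E(x,y) + \kappa \ .
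\end{equation}

The mechanism is familiar from non-embedding results for the
\textsc{Heisenberg} group, cf.~\textsc{Li}~\cite{Li}. In a CAT(0) space,
a path which exceeds the minimal length by a proportion~$\epsilon^2$
stays within relative distance $O(\epsilon)$ of the geodesic. In the
\textsc{Heisenberg} group it can stray as far as~$\sqrt\epsilon$. The
difficulty is that paths in~$Q$ with common endpoints need not have short
lifts with common endpoints. The intersection lemma overcomes this.

\section{Translation lengths. Almost geodesic paths}

For $u \in \cH(q)$ let $\|u\|$ be the supremum of~$d_E$ on~$\supp u$, with
$\|0\| = 0$. It is finite by~\eqref{eq:qi}. We have
$\|u + u'\| \leq \max \{\|u\|, \|u'\|\}$, and
$\|uu'\| \leq \|u\| + \|u'\|$ by~\eqref{eq:supp}.

\begin{definition}
  For $q \in Q$ let $\|q\|$ be the infimum of~$\|f\|$ over all
  representatives~$f$ of~$\theta_q$, and put
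  $\lambda(q) = \lim_{m \to \infty} \|q^m\|/m$.
\end{definition}

Lemma~\ref{lem:transport} gives $\|qq'\| \leq \|q\| + \|q'\|$. So the
limit exists, and for all $m \geq 1$
\begin{equation}
  \label{eq:lambda}
  \lambda(q^m) = m \lambda(q) \leq \|q^m\| \ .
\end{equation}
Moreover $\lambda(qq') \leq \lambda(q) + \lambda(q')$ if $q$ and~$q'$
commute.

Curvature enters only through the next lemma.

\begin{lemma}
  \label{lem:cat}
  Let $x,y,v^0,v^1 \in G$, let $0 < t < 1$ and $\ell \geq 0$. If
  $d_E(x, v^\varepsilon) \leq t\ell$ and
  $d_E(v^\varepsilon, y) \leq (1-t)\ell$ for $\varepsilon = 0,1$, then
  \[d_E(v^0,v^1)^2 + d_E(x,y)^2 \leq \ell^2 \ .\]
\end{lemma}

\begin{proof}
  Put $d = d_E(x,y) \leq \ell$, and let $w \in E$ be the point at
  distance~$td$ from~$x$ on the geodesic from $x$ to~$y$. The CAT(0)
  inequality gives
  \begin{align*}
    d_E(v^\varepsilon, w)^2 &\leq (1-t)\, d_E(v^\varepsilon,x)^2
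      + t\, d_E(v^\varepsilon,y)^2 - t(1-t) d^2 \\
    &\leq t(1-t)(\ell^2 - d^2) \leq \tfrac14 (\ell^2 - d^2) \ .
  \end{align*}
  Now use the triangle inequality.
\end{proof}

\section{Mal'cev's identity. The basic inequality}

Let $a,b \in Q$ be such that $z = [a,b]$ commutes with $a$ and~$b$. Then
$ab = baz$, and for $m \geq 1$ we have
\begin{equation}
  \label{eq:malcev}
  a^m b^m = b^m a^m z^{m^2} \ , \qquad
  a^m b^{2m} a^m = b^m a^{2m} b^m = (abba)^m \ ;
\end{equation}
the last three expressions all equal $a^{2m} b^{2m} z^{-2m^2}$. The case
$m=1$ is \textsc{Mal'cev}'s semigroup identity $abba = baab$.

\begin{proposition}
  \label{prop:inequality}
  With $\omega = \liminf_{m \to \infty} |z^{m^2}|_Q / m$ we have
  \[\omega^2 \leq \kappa^2 n^2 \Big( \big( 2\lambda(a) + 2\lambda(b)
    \big)^2 - \lambda(abba)^2 \Big) \ .\]
\end{proposition}

\begin{proof}
  We use the three letters $a$, $b$, $z$ and the rules
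  \[(ab,\, baz) \ , \quad (za,\, az) \ , \quad (zb,\, bz) \ , \quad
    (zba,\, ab) \ .\]
  Make the choices of~\S\ref{sec:words}, and put
  $L = 2\|f_a\| + 2\|f_b\|$. The constants $c_0$ and~$c_1$ below depend on
  these choices, but not on~$m$.

  There is a derivation from $w^0 = (a^m b^m)(b^m a^m)$ to
  $w^1 = (b^m a^m)(a^m b^m)$ consisting of $m^2$ rounds. In each round we
  replace a subword $ab$ of the first half by~$baz$, move $z$ to the right
  until it precedes a subword $ba$ of the second half, and replace $zba$
  by~$ab$. Every word which occurs has $2m$ letters~$a$, has $2m$
  letters~$b$, and has at most one letter~$z$. By~\eqref{eq:homotopy} the
  homotopy~$s$ of this derivation satisfies $\|s\| \leq mL + c_0$ for some
  $c_0 \geq 0$. Each of $f_{w^0}$ and~$f_{w^1}$ is a product of two
  halves, each of norm at most~$mL/2$.

  Apply Lemma~\ref{lem:intersection} with $q_i = (abba)^m$,
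  $f_i^\varepsilon = f_{w^\varepsilon}$ and $s_i = s$ for all~$i$. Let
  $(x,y)$ be $n\rho$-close to both $P_i^0$ and~$P_i^1$, and put
  $t = (2i-1)/2n$. For each~$\varepsilon$, the pair $(x,y)$ is
  $n\rho$-close to the support of a product~\eqref{eq:products} with
  $u_i = f_{w^\varepsilon}$. Cut this product between the two halves
  of~$u_i$. By \eqref{eq:supp} and~\eqref{eq:qi} we obtain
  $v^\varepsilon \in G$ with
  \[d_E(x, v^\varepsilon) \leq t\, nmL + c_1 \ , \qquad
    d_E(v^\varepsilon, y) \leq (1-t)\, nmL + c_1 \ ,\]
  where $c_1 = nc_0 + \kappa n \rho + \kappa$. Since close pairs have the
  same image in $Q \times Q$,
  \[p(v^0) = p(x) \, (abba)^{m(i-1)} a^m b^m \ , \qquad
    p(v^1) = p(x) \, (abba)^{m(i-1)} b^m a^m \ .\]
  Thus $p(v^0) = p(v^1) z^{m^2}$, and \eqref{eq:qi} gives
  \[d_E(v^0,v^1) \geq \Delta_m := \max \big\{ 0,\ \kappa\inv |z^{m^2}|_Q - 1
    \big\} \ .\]
  As $t$ and $1-t$ are at least $1/2n$, Lemma~\ref{lem:cat} applies with
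  $\ell = nmL + 2nc_1$. We conclude that every ambiguous pair satisfies
  $d_E(x,y)^2 \leq \ell^2 - \Delta_m^2$.

  By Lemma~\ref{lem:intersection}, the class~$\theta_{(abba)^{mn}}$ has a
  non-zero representative supported on such pairs. Together
  with~\eqref{eq:lambda} this yields
  \[\big( mn\, \lambda(abba) \big)^2 \leq \|(abba)^{mn}\|^2
    \leq (nmL + 2nc_1)^2 - \Delta_m^2 \ .\]
  Divide by~$m^2$ and let $m \to \infty$; then take the infimum over the
  choices of $f_a$ and~$f_b$. The result is
  \[\omega^2 \leq \kappa^2 n^2 \Big( \big( 2\|a\| + 2\|b\| \big)^2 -
    \lambda(abba)^2 \Big) \ .\]
  Finally, apply this inequality to $a^k$ and~$b^k$. By~\eqref{eq:malcev}
  this replaces $z$ by~$z^{k^2}$, hence $\omega$ by a number which is at
  least~$k\omega$, and it replaces $abba$ by~$(abba)^k$. Dividing by~$k^2$
  and letting $k \to \infty$ proves the Proposition.
\end{proof}

\section{Heisenberg subgroups. Applications}
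\label{sec:heisenberg}

\begin{theorem}
  \label{thm:heisenberg}
  Let $g_1, g_2 \in Q$ be such that $\zeta = [g_1,g_2]$ commutes with
  $g_1$ and~$g_2$. Then there is no constant $c > 0$ such that
  $|\zeta^j|_Q \geq c \sqrt{|j|}$ for all $j \in \bZ$. In particular, $Q$
  has no undistorted subgroup isomorphic to the integral
  \textsc{Heisenberg} group.
\end{theorem}

\begin{proof}
  Suppose that $c$ exists. From $\zeta^{m^2} = [g_1^m, g_2^m]$ we get
  $\|\zeta^{\pm m^2}\| = O(m)$, so $\lambda(\zeta^{\pm 1}) = 0$. It
  follows that $\lambda(g\zeta) = \lambda(g)$ for all
  $g \in \langle g_1, g_2 \rangle$. For $u = (u_1,u_2) \in \bZ^2$ write
  $g^u = g_1^{u_1} g_2^{u_2}$ and $\lambda(u) = \lambda(g^u)$. Then
  $\lambda(ku) = k\lambda(u)$ for $k \geq 1$. By subadditivity
  of~$\|\cdot\|$ the number
  \[\Lambda = \sup_{u \neq 0} \frac{\lambda(u)}{|u|}\]
  is finite, where $|u|$ is the \textsc{Euclid}ean norm.

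  Take $a = g^u$ and $b = g^{u'}$ in Proposition~\ref{prop:inequality}.
  Then $z = \zeta^{\det(u,u')}$, and $abba$ equals $(g^{u+u'})^2$ up to a
  power of~$\zeta$. Hence
  \begin{equation}
    \label{eq:det}
    c^2 \, |\det(u,u')| \leq 4 \kappa^2 n^2 \Big( \big( \lambda(u) +
    \lambda(u') \big)^2 - \lambda(u+u')^2 \Big) \ .
  \end{equation}
  Given an integer $k \geq 1$, choose $v \in \bZ^2 \setminus \{0\}$ with
  $\lambda(v)^2 \geq (1 - k^{-2}) \Lambda^2 |v|^2$. Let $v^\perp$ be the
  vector~$v$ rotated through a right angle, and put $u = kv + v^\perp$ and
  $u' = kv - v^\perp$. Then $|\det(u,u')| = 2k|v|^2$, while
  \[\big( \lambda(u) + \lambda(u') \big)^2 \leq 4 (k^2+1) \Lambda^2 |v|^2
    \ , \qquad \lambda(u+u')^2 \geq 4 (k^2-1) \Lambda^2 |v|^2 \ .\]
  So \eqref{eq:det} gives $c^2 k \leq 16 \kappa^2 n^2 \Lambda^2$. This is
  false for large~$k$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part {\rm (a)}]
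  Passing to a subgroup of finite index, we may assume that $Q$ is
  torsion-free and nilpotent. Suppose that it is not abelian. Then
  $\gamma_2 Q / \gamma_3 Q$ is infinite. For otherwise all later
  quotients of the lower central series would be finite as well, making
  $\gamma_2 Q$ finite and hence trivial.

  Let $\Gamma \subseteq Q$ be the preimage of the torsion subgroup of
  $Q/\gamma_3 Q$. It is poly-$\bZ$, so by Lemma~\ref{lem:enlarge} we may
  replace $N$ by $p\inv(\Gamma)$. Now $Q$ is torsion-free and nilpotent of
  class exactly~$2$. Choose $g_1$ and~$g_2$ with
  $\zeta = [g_1,g_2] \neq 1$. By the
  \textsc{Baker}--\textsc{Campbell}--\textsc{Hausdorff} formula, the
  logarithm of an element of word length~$\ell$ has norm $O(\ell^2)$ in
  the \textsc{Mal'cev} \textsc{Lie} algebra of~$Q$. Since
  $\log \zeta^j = j \log \zeta$, we have $|\zeta^j|_Q \geq c\sqrt{|j|}$
  for some $c>0$. This contradicts Theorem~\ref{thm:heisenberg}.
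\end{proof}

\part{Abelian-by-cyclic quotients are virtually nilpotent}

In this part $G$ is finitely presented with polynomially bounded
\textsc{Dehn} function. Up to and including
Theorem~\ref{thm:eigenvalues} we also assume that
\[Q = \langle\, V, t \mid t v t\inv = \varphi(v) \text{ for } v \in V
  \,\rangle \ ,\]
where $\varphi$ is an injective endomorphism of a finitely generated
abelian group~$V$. We use the loops and area forms which show that
$\mathrm{Sol}$ and the solvable \textsc{Baumslag}--\textsc{Solitar} groups
have exponential \textsc{Dehn} function, cf.~\cite{ECHLPT}
and~\cite{CT}. To apply the intersection lemma we need $n$ such loops,
with area forms which tell them apart.

\section{An affine coordinate. Areas}

Suppose, for a contradiction to be reached in \S\ref{sec:final}, that
$\varphi \otimes \bQ$ has an eigenvalue~$\mu$ which is not a root of
unity. It is a non-zero algebraic integer. By \textsc{Kronecker}'s theorem
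and the product formula, the field $\bQ(\mu)$ has absolute values
$|\cdot|_+$ and~$|\cdot|_-$, the second possibly non-archimedean, with
$|\mu|_+ > 1 > |\mu|_-$. Put
\[\vartheta = \max \big\{ |\mu|_+\inv,\ |\mu|_- \big\} < 1 \ .\]

Choose a homomorphism $\xi \colon V \to \bQ(\mu)$ with
$\xi \varphi = \mu \xi$, and with $\xi(v_0) = 1$ for some $v_0 \in V$.
Let $\eta \colon Q \to \bZ$ be the homomorphism with $\eta(t) = 1$ and
$\eta(V) = 0$; we call $\eta(q)$ the {\it height\/} of~$q$. The group~$Q$
acts affinely on~$\bQ(\mu)$, with $v \in V$ translating by~$\xi(v)$ and
$t$ multiplying by~$\mu$. The orbit map of~$0$ extends $\xi$ to a
function on~$Q$ such that $\xi(t) = 0$ and
\begin{equation}
  \label{eq:cocycle}
  \xi(qq') = \xi(q) + \mu^{\eta(q)} \xi(q') \ .
\end{equation}

Let $m \geq 1$ be an integer. Constants in $O$-notation will never depend
on~$m$. For $1 \leq i \leq n$ put $a_i = im$ and $b_i = (n+1-i)m$, and
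define functions $Q \to [0,1]$ by
\[X_i(q) = \min \big\{ 1,\ |\mu^{-a_i} \xi(q)|_+ \big\} \ , \qquad
  Y_i(q) = \min \big\{ 1,\ |\mu^{b_i} \xi(q)|_- \big\} \ .\]
For a sequence $\gamma = (q_0, \dots, q_\ell)$ in~$Q$ let
\[J_i(\gamma) = \sum_{k=1}^{\ell} \frac{X_i(q_{k-1}) + X_i(q_k)}{2}
  \, \big( Y_i(q_k) - Y_i(q_{k-1}) \big) \ .\]
This is additive under concatenation, and changes sign under reversal.

\begin{lemma}
  \label{lem:area}
  For every $c$ there is a polynomial~$\Pi$, independent of $m$ and~$i$,
  with the following property. If $x_0, x_1, \dots, x_\ell = x_0$ is a
  closed sequence in~$G$ with $d_G(x_{k-1}, x_k) \leq c$ for all~$k$, then
  \[\big| J_i \big( p(x_0), \dots, p(x_\ell) \big) \big| \leq \Pi(\ell) \,
    \vartheta^m \ .\]
\end{lemma}

\begin{proof}
  First let $\ell$ be bounded by a constant, and let $h$ be the height
  of~$p(x_0)$. By~\eqref{eq:cocycle}, the numbers
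  $\mu^{-h} \big( \xi(p(x_k)) - \xi(p(x_0)) \big)$ lie in a fixed finite
  set. If $h \geq 0$ then $Y_i$ varies by $O(\vartheta^m)$ along the
  sequence, so that $J_i = O(\vartheta^m)$. If $h \leq 0$ then $X_i$
  varies by $O(\vartheta^m)$. As the sequence is closed, we can subtract
  a constant from~$X_i$ without changing~$J_i$, so again
  $J_i = O(\vartheta^m)$.

  In general, join consecutive points by geodesics in the \textsc{Cayley}
  graph of~$G$. By the first case this changes~$J_i$ by
  $O(\ell \vartheta^m)$. The resulting loop bounds a \textsc{van Kampen}
  diagram with polynomially many $2$-cells. Its value under~$J_i$ is the
  sum of the values on the boundaries of these cells, each of which is
  $O(\vartheta^m)$ by the first case.
\end{proof}

\section{Commuting conjugates through short words}

Let $S$ be a finite symmetric generating set of~$V$ containing~$v_0$. Our
alphabet is $S \cup \{t, t\inv\}$. The rules allow us to insert or delete
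$tt\inv$ or $t\inv t$ next to a letter, to interchange two adjacent
letters from~$S$, and to exchange $t v t\inv$, for $v \in S$, with a fixed
non-empty word in~$S$ of value~$\varphi(v)$. For $v \in S$ and
$h \in \bZ$ let $[v]_h$ be the word $t^h v t^{-h}$.

\begin{lemma}
  \label{lem:commute}
  For integers $a,b \geq 1$ there is a derivation from
  $[v_0]_a [v_0]_{-b}$ to $[v_0]_{-b} [v_0]_a$ in which all words have
  length $O\big((a+b)^2\big)$, and all their prefixes have height
  in~$[-b,a]$.
\end{lemma}

\begin{proof}
  By induction on $h \in [-b,a]$ we construct, for all $v \in S$,
  derivations from $[v]_h [v_0]_{-b}$ to $[v_0]_{-b} [v]_h$. For $h = -b$,
  cancel the powers of~$t$ between $v$ and~$v_0$, interchange these two
  letters, and insert the powers again.

  Let $h > -b$, and let $v_1 \cdots v_k$ be the word chosen
  for~$\varphi(v)$. Rewrite
  \[[v]_h \ \to\ t^{h-1} (t v t\inv) t^{1-h} \ \to\
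    t^{h-1} v_1 \cdots v_k\, t^{1-h} \ \to\
    [v_1]_{h-1} \cdots [v_k]_{h-1} \ ,\]
  passing through words of length $O(a+b)$. Move $[v_0]_{-b}$ past the
  $k$ blocks, one at a time, using the derivations for~$h-1$. Then undo the
  rewriting. The maximal word length exceeds that for~$h-1$ by $O(a+b)$,
  and there are $a+b$ induction steps. Every block has total height~$0$,
  so all prefixes have height in~$[-b,a]$.
\end{proof}

For $1 \leq i \leq n$ consider the words
\begin{align*}
  w_i^0 &= [v_0]_{a_i} \, [v_0]_{-b_i} \, [v_0\inv]_{-b_i} \,
          [v_0\inv]_{a_i} \ , \\
  w_i^1 &= [v_0]_{-b_i} \, [v_0]_{a_i} \, [v_0\inv]_{-b_i} \,
          [v_0\inv]_{a_i} \ .
\end{align*}
Both have value $1 \in Q$. Lemma~\ref{lem:commute}, applied to the first
two blocks, gives a derivation from $w_i^0$ to~$w_i^1$ through words of
length $O(m^2)$ whose prefixes have height in $[-b_i, a_i]$. We call it
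the {\it $i$th derivation}.

\section{Absence of ambiguous pairs. Applications}
\label{sec:final}

\begin{theorem}
  \label{thm:eigenvalues}
  All eigenvalues of $\varphi \otimes \bQ$ are roots of unity.
\end{theorem}

\begin{proof}
  Otherwise the constructions of the last two sections are available. Make
  the choices of~\S\ref{sec:words}, independently of~$m$. We apply
  Lemma~\ref{lem:intersection} with $q_i = 1$, with
  $f_i^\varepsilon = f_{w_i^\varepsilon}$, and with $s_i$ the homotopy of
  the $i$th derivation.

  Let $(x,y) \in P_i^\varepsilon$. By \eqref{eq:homotopy}
  and~\eqref{eq:supp} there is a sequence $x = x_0, \dots, x_\ell = y$
  in~$G$, with $\ell = O(m^2)$ and with steps of length~$O(1)$, such that
  the sequence $\gamma = \big( p(x\inv x_k) \big)_k$ is a concatenation of
  closed sequences $\gamma_1, \dots, \gamma_n$ based at~$1$. The terms
  of~$\gamma_j$ are values of prefixes of a word in the $j$th derivation,
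  and $\gamma_i$ lists the values of all prefixes of~$w_i^\varepsilon$, in
  order. We claim that
  \begin{equation}
    \label{eq:J}
    J_i(\gamma) = -\varepsilon + O(m^4 \vartheta^m) \ .
  \end{equation}

  For $j < i$, all prefixes in the $j$th derivation have height at most
  $a_j \leq a_i - m$. So $X_i = O(m^2 \vartheta^m)$ on~$\gamma_j$,
  by~\eqref{eq:cocycle}. For $j > i$ they have height at least
  $-b_j \geq m - b_i$, so $Y_i = O(m^2 \vartheta^m)$ on~$\gamma_j$. In both
  cases $J_i(\gamma_j) = O(m^4 \vartheta^m)$.

  Along $\gamma_i$ the function~$\xi$ takes, up to repetition, the values
  \begin{align*}
    & 0,\ \ \mu^{a_i},\ \ \mu^{a_i} + \mu^{-b_i},\ \ \mu^{a_i},\ \ 0
      && \text{if } \varepsilon = 0 \ , \\
    & 0,\ \ \mu^{-b_i},\ \ \mu^{a_i} + \mu^{-b_i},\ \ \mu^{a_i},\ \ 0
      && \text{if } \varepsilon = 1 \ .
  \end{align*}
  The first list retraces itself, so $J_i(\gamma_i) = 0$ in this case. For
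  the second list, the pair $(X_i, Y_i)$ takes the values $(0,0)$, $(0,1)$,
  $(1,1)$, $(1,0)$, $(0,0)$ up to errors $O(\vartheta^m)$, so that
  $J_i(\gamma_i) = -1 + O(\vartheta^m)$. This proves~\eqref{eq:J}.

  By Lemma~\ref{lem:intersection} there is an ambiguous pair. Hence for
  some~$i$ there are pairs $(x^0,y^0) \in P_i^0$ and $(x^1,y^1) \in P_i^1$
  which are $2n\rho$-close to each other. Follow the sequence from $x^0$
  to~$y^0$, step to~$y^1$, follow the other sequence backwards to~$x^1$,
  and step to~$x^0$. Translate the result on the left by~$(x^0)\inv$. We
  obtain a closed sequence in~$G$ with $O(m^2)$ steps of length~$O(1)$. The
  two connecting steps do not contribute to~$J_i$, because
  $p(x^0) = p(x^1)$ and $p(y^0) = p(y^1)$. By~\eqref{eq:J} the value
  of~$J_i$ on the image of this sequence is $1 + O(m^4 \vartheta^m)$. For
  large~$m$ this contradicts Lemma~\ref{lem:area}.
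\end{proof}

\begin{proof}[Proof of the Main Theorem, part {\rm (b)}]
  By Theorem~\ref{thm:eigenvalues} the map $\varphi \otimes \bQ$ has
  determinant~$\pm 1$. As $\varphi$ is also injective on the finite torsion
  subgroup of~$V$, it is an automorphism, and $Q = V \rtimes \bZ$. A power
  of $\varphi \otimes \bQ$ is unipotent, so $Q$ is virtually nilpotent.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part {\rm (c)}]
  A CAT(0) group is quasi-isometric to a CAT(0) space, and is finitely
  presented with at most quadratic \textsc{Dehn} function
  \cite[III.$\Gamma$.1]{BH}. So (a) and~(b) both apply, and it suffices to
  show that $Q$ is virtually nilpotent. After passage to a subgroup of
  finite index, $Q$ is itself one of the groups listed. The first case is
  trivial, and the second is part~(b).

  Let $Q = U \rtimes \langle t \rangle$ with $U$ finitely generated
  nilpotent. Replacing $U$ by a characteristic subgroup of finite index, we
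  may assume that it is torsion-free. Then $[U,U]$ is poly-$\bZ$, and by
  Lemma~\ref{lem:enlarge} we can apply Theorem~\ref{thm:eigenvalues} to
  $Q/[U,U]$. Thus some power~$t^k$, with $k \geq 1$, acts unipotently on
  $(U/[U,U]) \otimes \bQ$, and hence on the \textsc{Mal'cev} \textsc{Lie}
  algebra of~$U$. So $U \rtimes \langle t^k \rangle$ is nilpotent.

  Finally, let $Q$ be polycyclic of \textsc{Hirsch} length at most~$4$. Up
  to finite index it has a torsion-free nilpotent normal subgroup~$U$ with
  $Q/U \cong \bZ^s$. The case $s \leq 1$ has been dealt with. If $s \geq 2$
  then $U$ is free abelian of rank at most~$2$. Abelian subgroups of
  $\mathrm{GL}_2(\bZ)$ are virtually cyclic, so after a further passage to
  finite index a direct summand $\bZ^{s-1}$ of~$\bZ^s$ acts trivially
  on~$U$. Its preimage in~$Q$ is a nilpotent normal subgroup with infinite
  cyclic quotient, and the previous paragraph applies.
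\end{proof}

\end{document}
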